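\documentclass[a4paper]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\dg}{\mathit{deg}}
\newcommand{\idx}{\mathit{ind}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\BH}{\mathsf{BH}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ThetaP}{\Theta_2\mathsf{P}}
\newcommand{\DeltaP}{\Delta_2\mathsf{P}}
\newcommand{\PMS}[1]{\textnormal{$#1$-\textsc{PrefModelSat}}}
\newcommand{\SE}[1]{\textnormal{$#1$-\textsc{StrongEquivalence}}}
\newcommand{\Unsat}{\textnormal{\textsc{Unsat}}}
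\newcommand{\Odd}{\textnormal{\textsc{Odd}}}

\title{Choice Logics and the Classification\\ of Their Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choice logics extend propositional logic by connectives that express preferences. For tractable choice logics, the main reasoning task on preferred models is known to lie between $\NP$ and $\DeltaP$, but its exact complexity has been determined only for individual logics. We show that it is governed by one parameter, the width $w(n)$, which is the largest number of finite satisfaction degrees taken by a formula of size $n$. For every tractable choice logic, the task lies at level $2w-1$ of the extended Boolean hierarchy and is hard for that level, up to polynomial advice and a factor $1+1/\poly$ in the level. The factor disappears under a mild growth condition. If optionality is polynomially bounded, as in Qualitative Choice Logic, we obtain exact completeness under ordinary reductions. We also determine all possible complexities of strong equivalence. In particular, it is undecidable for some tractable choice logic, which answers a question of Bernreiter, Maly, and Woltran.
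\end{abstract}

\section{Introduction}

Many applications in AI have to distinguish what must be true from what is merely desirable. Choice logics express both in one propositional language. The best known example is Qualitative Choice Logic (QCL) \citep{qcl}, whose ordered disjunction asks for its first operand and accepts the second as a fallback. Conjunctive Choice Logic (CCL) \citep{ccl} offers an ordered conjunction instead. In both, an interpretation satisfies a formula to some degree, and the models of least degree are preferred. \citet{bmw21} placed these logics in a common framework and added two more, Simple Conjunctive Choice Logic (SCCL) and Lexicographic Choice Logic (LCL).

Their main complexity results concern \textsc{PrefModelSat}, which asks whether a given variable is true in some preferred model. A logic is tractable if its connectives can be evaluated in polynomial time. For every such logic the problem is $\NP$-hard and in $\DeltaP$. It is in $\ThetaP$ if the optionality of formulas, a syntactic bound on their degrees, grows polynomially. It is $\NP$-complete for classical logic, $\ThetaP$-complete for QCL, CCL, and SCCL, and $\DeltaP$-complete for LCL. The lower bounds above $\NP$ are tailored to these four logics. They do not tell us which other complexities occur, or which feature of a logic decides its complexity. The complexity of strong equivalence for general tractable logics was also left open.

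In this paper, we address these questions for the whole framework. Let the \emph{width} $w(n)$ of a logic be the largest number of finite degrees taken by one formula of size at most $n$. We prove the following.

\begin{itemize}
\item For every tractable choice logic, \textsc{PrefModelSat} is located at level $2w-1$ of the extended Boolean hierarchy, up to polynomial advice and a factor $1+1/\poly$ in the level (Theorem~\ref{thm:main}). We obtain exact completeness if $w$ is polynomially bounded, or if it doubles when $n$ is raised to a fixed power. No assumption is made on which numbers occur as degrees or on how the connectives produce them.
\item If optionality is polynomially bounded, completeness holds under ordinary many-one reductions (Theorem~\ref{thm:uniform}). The same is true for logics with finitely many finite degrees: $r$ degrees give $\BH_{2r-1}$-completeness. Moreover, every efficiently computable growth rate up to $2^n$ is the width of some logic, up to rescaling.
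\item Under hardness assumptions stated in Section~\ref{sec:tight}, two logics of polynomial width have the same complexity only if their widths agree up to polynomial rescaling (Theorem~\ref{thm:compare}), and the advice in the general classification cannot be removed (Proposition~\ref{prop:advice}).
\item We characterize strong equivalence in all choice logics (Proposition~\ref{prop:char}) and determine exactly which complexities it can have in tractable ones (Theorem~\ref{thm:se}). They range from $\coNP$-complete to undecidable.
\end{itemize}

\paragraph{Related Work}
The closest earlier work is that of \citet{bmw21} and its journal version \citep{bmw22}. Statement numbers below refer to the arXiv version of the former. Later research has dealt with proof systems for choice logics \citep{sequent} and with strong equivalence of logic programs with ordered disjunction \citep{lpod}. We are not aware of an earlier classification covering all tractable choice logics.

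On the technical side, \citet{krentel} related the number of $\NP$ queries needed for an optimization problem to the number of bits in its optimal value. The Boolean hierarchy \citep{cai} and its non-constant levels \citep{wagner,beigel,chang} give a finer scale. In our setting the degrees may be long numbers that form a sparse and unknown set, so their length is not the right measure. We replace them by approximate ranks. The construction combines the lower bound protocol of \citet{gs} with prefix sums as in enumerative coding \citep{cover}. Ranking as a computational problem was studied by \citet{ranking}, and arithmetic coding with approximate counts was used by \citet{tvz}. The additional point here is that the ranks are exactly monotone and that lower bounds on them can be certified. We also use the census technique \citep{census} and the hard/easy argument of \citet{kadin}.

Section~\ref{sec:framework} recalls the framework and introduces width. Section~\ref{sec:strong} characterizes strong equivalence, Section~\ref{sec:complexity} contains the complexity results, and Section~\ref{sec:conclusion} states what remains open.

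\section{Choice Logic Framework}\label{sec:framework}

We write $\N=\{1,2,\dots\}$, $\overline{\N}=\N\cup\{\infty\}$, and $[r]=\{1,\dots,r\}$. Numbers are encoded in binary. Polynomials used as bounds are nondecreasing maps $\N\to\N$. An interpretation $\I$ is the set of variables that it makes true.

\subsection{Syntax and Semantics}

\begin{definition}[\citealp{bmw21}]
A choice logic $\cl$ has a finite set of binary choice connectives. Each such connective $\circ$ comes with functions $\opt^\circ\colon\N^2\to\N$ and $\dg^\circ\colon\N^2\times\overline{\N}^2\to\overline{\N}$. It is required that $\opt^\circ(k,\ell)\le(k+1)(\ell+1)$, and that $\dg^\circ(k,\ell,d,e)$ is $\infty$ or at most $\opt^\circ(k,\ell)$. The logic is \emph{tractable} if all these functions are computable in polynomial time.

Formulas are built from variables with $\neg,\land,\lor$ and the choice connectives. Their optionality $\opt(\cdot)$ and satisfaction degree $\dg(\I,\cdot)$ are defined as follows, where $F,G$ have optionalities $k,\ell$ and degrees $d,e$ under $\I$.
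\begin{center}
\begin{tabular}{lll}
\toprule
Formula & Optionality & Degree\\
\midrule
$a$ & $1$ & $1$ if $a\in\I$, otherwise $\infty$\\
$\neg F$ & $1$ & $1$ if $d=\infty$, otherwise $\infty$\\
$F\land G$ & $\max(k,\ell)$ & $\max(d,e)$\\
$F\lor G$ & $\max(k,\ell)$ & $\min(d,e)$\\
$F\circ G$ & $\opt^\circ(k,\ell)$ & $\dg^\circ(k,\ell,d,e)$\\
\bottomrule
\end{tabular}
\end{center}
A \emph{model} of $F$ is an interpretation that gives $F$ a finite degree. A model is \emph{preferred} if no model gives $F$ a smaller degree.
\end{definition}

For example, the connective of QCL has optionality $k+\ell$. Its degree is $d$ if $d$ is finite, and $k+e$ otherwise. Formulas without choice connectives are called classical. We abbreviate $a\lor\neg a$ by $\top$ and $a\land\neg a$ by $\bot$.

The size $|F|$ is the number of nodes in the syntax tree of $F$. An encoding of $F$ has at least $|F|$ bits, and polynomially many suffice after renaming variables. We use two facts from \citet[Lemmas~1 and~15, Proposition~11]{bmw21}. Every finite degree of $F$ is at most $\opt(F)$, and $\opt(F)<2^{|F|^2}$. In a tractable logic, $\opt(F)$ and $\dg(\I,F)$ are computable in polynomial time.

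\subsection{Expressiveness}

We measure a logic by the number of degrees that a single formula can take.

\begin{definition}
Let $D(F)$ be the set of finite values of $\dg(\I,F)$ over all interpretations $\I$. The width of $F$ is $w(F)=|D(F)|$. The width of $\cl$ is the function $w_\cl(n)=\max\{w(F): |F|\le n\}$.
\end{definition}

The function $w_\cl$ is nondecreasing and satisfies $1\le w_\cl(n)\le 2^n$. Classical logic has width $1$. QCL, CCL, and SCCL have width $\Theta(n)$: optionality is at most the size, and a left-nested chain of $t$ distinct variables takes $t$ degrees. LCL has width $2^{\Theta(n)}$ \citep[Lemma~19]{bmw21}.

\begin{lemma}\label{lem:merge}
Let $d_j\in D(F_j)$ for $j\in[r]$, and let $y_1,\dots,y_r$ be fresh variables. Then $G=\bigvee_{j}(y_j\land F_j)$ satisfies $\{d_1,\dots,d_r\}\subseteq D(G)$.
\end{lemma}
\begin{proof}
To obtain $d_j$, take an interpretation giving $F_j$ this degree, and make $y_j$ the only true variable among $y_1,\dots,y_r$.
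\end{proof}

Call a degree \emph{obtainable} if some formula takes it. By the lemma, $w_\cl$ is bounded iff only finitely many degrees are obtainable. In that case it is eventually equal to the number of obtainable finite degrees. The next family of logics realizes many other growth rates.

\begin{definition}\label{def:Lg}
Let $g\colon\N\to\N$ be nondecreasing and computable in time polynomial in $n$, with $g(n)\le2^n$. The logic $\cl_g$ has one choice connective. With $t=\lfloor\log_2k\rfloor+1$, it is given by $\opt^\circ(k,\ell)=2k$ and
\[
\dg^\circ(k,\ell,d,e)=
\begin{cases}
\min(2d-1,g(t)) & \text{if } d<\infty,\ e<\infty,\\
\min(2d,g(t)) & \text{if } d<\infty,\ e=\infty,\\
\infty & \text{otherwise.}
\end{cases}
\]
\end{definition}

Since $g(t)\le2^t\le2k$, this is a choice logic, and it is tractable.

\begin{lemma}\label{lem:Lg}
In $\cl_g$, every formula satisfies $D(F)\subseteq[g(|F|)]$. The formula $H_n=(\cdots((x_0\circ x_1)\circ x_2)\cdots)\circ x_{2n}$ satisfies $[g(n)]\subseteq D(H_n)$. Hence $w_{\cl_g}(n)\le g(n)\le w_{\cl_g}(4n+1)$.
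\end{lemma}
\begin{proof}
By induction, $\opt(F)\le2^{|F|-1}$. So $t\le|F|$ at every occurrence of $\circ$ in $F$. A finite degree produced by a classical connective is $1$ or the degree of an operand. This gives the first claim.

For the second, make $x_0,\dots,x_n$ true. The subformula ending in $x_n$ then has degree $1$ and optionality $2^n$, so $g(t)\ge g(n)$ at the remaining $n$ occurrences of $\circ$. If all degrees in $[s]$ can be reached before such an occurrence, then all degrees in $[\min(2s,g(n))]$ can be reached after it. Since $2^n\ge g(n)$, the claim follows.
\end{proof}

For later counterexamples we need to store numbers in optionalities. Put
\[
h(k)=\lceil k/2\rceil,\qquad \beta(k,\ell)=4h(k)-(h(\ell)\bmod4).
\]
As $1\le\beta(k,\ell)\le2(k+1)$, this is a permissible optionality function.

\begin{lemma}\label{lem:build}
Suppose $\cl$ has a connective with $\opt^\circ=\beta$. Given $k\in\N$, one can construct in polynomial time formulas $\top_k$ and $\bot_k$ of optionality $k$ whose degrees are constantly $1$ and $\infty$, respectively.
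\end{lemma}
\begin{proof}
The numbers $1$, $3=\beta(1,1)$, $6=\beta(3,3)$, and $7=\beta(3,1)$ are optionalities of fixed formulas, and their $h$-values cover all residues modulo $4$. Choose such formulas $E_0,\dots,E_3$ with $h(\opt(E_i))\equiv i\pmod 4$. Let $O_1=a$. For $k\ge2$, write $k=4x-i$ with $0\le i\le3$ and put $O_k=O_{2x-1}\circ E_i$. Then $\opt(O_k)=k$. Since $(2x-1)-1\le(k-1)/2$, the recursion has depth $O(\log k)$. Take $\top_k=O_k\lor\top$ and $\bot_k=O_k\land\bot$.
\end{proof}

\section{Strong Equivalence}\label{sec:strong}

A context $C$ is a formula with one hole, and $C[A]$ results from filling the hole with $A$.

\begin{definition}[\citealp{bmw21}]
Formulas $A$ and $B$ are \emph{strongly equivalent}, $A\equiv_sB$, if $C[A]$ and $C[B]$ have the same preferred models for every context $C$. They are \emph{degree-equivalent}, $A\equiv_dB$, if they have the same degree under every interpretation. They are \emph{fully equivalent}, $A\equiv_fB$, if in addition $\opt(A)=\opt(B)$.
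\end{definition}

In every choice logic, $\equiv_f$ implies $\equiv_s$, and $\equiv_s$ implies $\equiv_d$ \citep[Proposition~7]{bmw21}. Since contexts compose, $A\equiv_sB$ implies $C[A]\equiv_sC[B]$. Since degree-equivalent formulas have the same preferred models, we get
\begin{equation}\label{eq:context}
A\equiv_sB\iff C[A]\equiv_dC[B]\text{ for all contexts }C.
\end{equation}

Up to full equivalence, $A\land\bot$ depends only on $\opt(A)$. Thus the following defines an equivalence relation on the optionalities that occur in a logic.

\begin{definition}
We write $\opt(A)\sim\opt(B)$ if $A\land\bot\equiv_sB\land\bot$.
\end{definition}

\begin{proposition}\label{prop:char}
In every choice logic, $A\equiv_sB$ iff $A\equiv_dB$ and $\opt(A)\sim\opt(B)$.
\end{proposition}
\begin{proof}
The only-if direction follows from the remarks above. For the converse, assume by symmetry that $\opt(A)\le\opt(B)$. Then
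\[
A\ \equiv_f\ (A\land\bot)\lor A\ \equiv_s\ (B\land\bot)\lor A\ \equiv_f\ B.
\]
The middle step uses $\opt(A)\sim\opt(B)$. The last step uses $A\equiv_dB$ and $\max(\opt(B),\opt(A))=\opt(B)$.
\end{proof}

The two characterizations of \citet[Propositions~8 and~9]{bmw21} are the extreme cases. For their optionality-ignoring logics $\sim$ has a single class, and for their optionality-differentiating logics it is equality.

\section{Computational Complexity}\label{sec:complexity}

Throughout this section, all choice logics are tractable.

\begin{definition}
\PMS{\cl} asks, given a formula $F$ and a variable $a$, whether some preferred model of $F$ contains $a$. \SE{\cl} asks, given formulas $A$ and $B$, whether $A\equiv_sB$.
\end{definition}

A \emph{uniform} reduction is a polynomial-time many-one reduction. A \emph{non-uniform} reduction may also use polynomial advice, that is, a string of polynomial length that depends only on the input length.

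\subsection{The Extended Boolean Hierarchy}

\begin{definition}
Let $i$ map strings to non-negative integers with polynomially many bits. We call $i$ \emph{certifiable} if $\{(x,t):i(x)\ge t\}\in\NP$, and \emph{certifiable with advice} if this set is in $\NP/\poly$.

A language $X$ is in $\BH[f]$ if there is a certifiable $i$ with $i(x)\le f(|x|)$ such that $x\in X$ iff $i(x)$ is odd. The class $\BH[f]/\poly$ is defined in the same way with $i$ certifiable with advice. For nondecreasing $w$, let
\[
\K(w)=\bigcup_{p\text{ polynomial}}\BH[2w(p(n))-1],
\]
and define $\K(w)/\poly$ accordingly.
\end{definition}

Certifiable functions are the maximization functions of \citet{krentel}. With or without advice, they are closed under taking maxima over witnesses of polynomial length. They are also closed under applying a polynomial-time function that is nondecreasing in polynomially many certifiable arguments: one guesses and certifies a lower bound for each argument.

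For constant $k$, the class $\BH[k]$ is the level $\BH_k$ of the Boolean hierarchy, so $\BH[1]=\NP$ and $\BH[2]=\mathsf{DP}$. If $\PT^{\NP[q]}$ denotes polynomial time with $q(n)$ adaptive $\NP$ queries, where $q$ is polynomially bounded and efficiently computable, then
\begin{equation}\label{eq:queries}
\BH[2^q-1]\subseteq\PT^{\NP[q]}\subseteq\BH[2^{q+1}-1].
\end{equation}
Both inclusions are standard. The first is binary search. For the second, consider all $q$-bit answer strings $y$ whose positive answers are correct, and maximize $2y+b$, where $b=1$ if the machine accepts given the answers $y$ and $b=0$ otherwise. The maximum is attained at the true answer string. Hence $\ThetaP$ and $\DeltaP$ are the unions of the classes $\BH[p]$ and $\BH[2^p]$, respectively, over all polynomials $p$.

\subsection{Ranking Satisfaction Degrees}

We need the set lower bound protocol of \citet{gs}; see also \citet[Section~8.2]{ab}. Let $S_z$ be sets of strings of a length $m(z)$ that is polynomially bounded and polynomial-time computable, and suppose $\{(z,s):s\in S_z\}\in\NP$. Then there is an Arthur--Merlin protocol that accepts $(z,K)$ with probability at least $2/3$ if $|S_z|\ge K$, and with probability at most $1/3$ if $|S_z|\le K/2$. It has the following well-known consequence.

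\begin{lemma}\label{lem:count}
For such sets $S_z$ there is a function $c$, certifiable with advice, such that $|S_z|\le c(z,1^Q)\le(1+1/Q)|S_z|$ for all $z$ and all $Q\in\N$.
\end{lemma}
\begin{proof}
For $t\in[2^{m(z)}]$, run the protocol on the Cartesian power $S_z^Q$ with $K=t^Q$. As $(1+1/Q)^Q\ge2$, it accepts with high probability if $t\le|S_z|$ and rejects with high probability if $t\ge(1+1/Q)|S_z|$. Polynomially many repetitions make the error smaller than the inverse of the number of triples $(z,Q,t)$ with a given value of $|z|+Q$. So one choice of coins works for all these triples, and we take it as advice. Let $c(z,1^Q)$ be the largest $t$ accepted with these coins, or $0$ if there is none.
\end{proof}

The next lemma is the main tool. It replaces the unknown set $D(F)$ by an interval of almost the same size, once injectively and once surjectively.

\begin{lemma}\label{lem:rank}
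There are functions $\rho(F,1^P,d)$ and $\sigma(F,1^P,d)$, both certifiable with advice, such that the following holds for every $P\in\N$ and every formula $F$ that has a model.
\begin{enumerate}
\item On $D(F)$, the map $d\mapsto\rho(F,1^P,d)$ is strictly decreasing, and its values lie between $1$ and $(1+1/P)\,w(F)$.
\item On $D(F)$, the map $d\mapsto\sigma(F,1^P,d)$ is nondecreasing, and its image is $[R]$ for some $R\ge w(F)/(1+1/P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=|F|^2$, and write finite degrees as $m$-bit strings. For a string $v$ of length at most $m$, let $S_v$ be the set of elements of $D(F)$ with prefix $v$. Membership in $S_v$ is certified by an interpretation. Put $Q=2(m+1)P$ and $\lambda=1+1/Q$, so that $\lambda^{m+1}\le\exp(1/(2P))\le1+1/P$. Lemma~\ref{lem:count} gives values $c(v)$, certifiable with advice, with $|S_v|\le c(v)\le\lambda|S_v|$. Define
\[
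u(v)=\bigl\lfloor\lambda^{m-|v|}c(v)\bigr\rfloor,\qquad
l(v)=\bigl\lceil\lambda^{|v|-m-1}c(v)\bigr\rceil.
\]
For $|v|<m$ we have $|S_v|=|S_{v0}|+|S_{v1}|$, and therefore
\begin{gather*}
u(v0)+u(v1)\le\lambda^{m-|v|}|S_v|\le\lambda^{m-|v|}c(v),\\
\lambda^{|v|-m-1}c(v)\le\lambda^{|v|-m}|S_v|\le l(v0)+l(v1).
\end{gather*}
Since $u$ and $l$ take integer values, it follows that
\begin{equation}\label{eq:additive}
u(v0)+u(v1)\le u(v)\qquad\text{and}\qquad l(v)\le l(v0)+l(v1).
\end{equation}
Moreover, $l(v)=0$ iff $S_v=\emptyset$. For $d\in D(F)$ we have $u(d)\ge1$ and $l(d)=1$.

For an $m$-bit string $d$, define $\rho_v(d)$ and $\sigma_v(d)$ for all prefixes $v$ of $d$, starting from $\rho_d(d)=\sigma_d(d)=1$. If $v0$ is a prefix of $d$, let
\[
\rho_v(d)=u(v1)+\rho_{v0}(d),\qquad\sigma_v(d)=\min\bigl(l(v),\sigma_{v0}(d)\bigr).
\]
If $v1$ is a prefix of $d$, let
\[
\rho_v(d)=\rho_{v1}(d),\qquad\sigma_v(d)=\min\bigl(l(v),\,l(v0)+\sigma_{v1}(d)\bigr).
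\]
We claim that $\rho_v$ is a strictly decreasing map from $S_v$ into $[u(v)]$, and that $\sigma_v$ is a nondecreasing map from $S_v$ onto $[l(v)]$. This is clear for $|v|=m$. Let $|v|<m$ and assume the claim for $v0$ and $v1$. Every element of $S_{v0}$ is smaller than every element of $S_{v1}$.
\begin{itemize}
\item The map $\rho_v$ sends $S_{v1}$ into $[u(v1)]$ and $S_{v0}$ into $\{u(v1)+1,\dots,u(v1)+u(v0)\}$. It is strictly decreasing on each part, hence on $S_v$. By \eqref{eq:additive}, its values are at most $u(v)$.
\item Before the minimum with $l(v)$ is taken, the definition of $\sigma_v$ gives a nondecreasing map from $S_v$ onto $[l(v0)+l(v1)]$. By \eqref{eq:additive}, taking the minimum yields a nondecreasing map onto $[l(v)]$.
\end{itemize}

Let $\rho=\rho_\varepsilon$ and $\sigma=\sigma_\varepsilon$, where $\varepsilon$ is the empty string, and let both be $0$ on numbers with more than $m$ bits. The bounds follow from $u(\varepsilon)\le\lambda^{m+1}w(F)$ and $l(\varepsilon)\ge\lambda^{-m-1}w(F)$. Finally, for fixed $d$, both $\rho(d)$ and $\sigma(d)$ are polynomial-time, nondecreasing functions of $O(m)$ values $c(v)$. Hence they are certifiable with advice.
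\end{proof}

\subsection{Preferred Models}

Injective ranks give upper bounds, and surjective ranks give lower bounds.

\begin{lemma}\label{lem:member}
For each instance $z=(F,a)$, let $\rho_z\colon D(F)\to\N$ be strictly decreasing. Define
\[
\idx_\rho(z)=\max_{\I\text{ model of }F}\bigl(2\rho_z(\dg(\I,F))-2+|\I\cap\{a\}|\bigr),
\]
with value $0$ if $F$ has no model. Then $\idx_\rho(z)$ is odd iff $z$ is a yes-instance of \PMS{\cl}. If $\rho$ is certifiable (with advice), then so is $\idx_\rho$.
\end{lemma}
\begin{proof}
The case without models is clear. Otherwise let $j=\rho_z(\min D(F))$. A preferred model contributes $2j-1$ if it contains $a$, and $2j-2$ if not. Any other model contributes at most $2j-3$. The last claim follows from the closure properties above.
\end{proof}

\begin{lemma}\label{lem:hard}
Let $X\in\BH[2r-1]/\poly$. Suppose that for every $n$ we have a formula $G_n$ of size polynomial in $n$, a number $R_n\ge r(n)$, and a nondecreasing map $\sigma_n\colon D(G_n)\to\{0,\dots,R_n\}$ that attains every value in $[R_n]$. Suppose that $(1^n,d)\mapsto\sigma_n(d)$ extends to a function that is certifiable with advice. Then $X$ reduces non-uniformly to \PMS{\cl}.

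The reduction is uniform if $X\in\BH[2r-1]$, the function $\sigma$ is certifiable, and $G_n$ and $R_n$ are computable in time polynomial in $n$.
\end{lemma}
\begin{proof}
Let $i$ witness the membership of $X$. Fix an input $x$ of length $n$, and write $G=G_n$, $R=R_n$. Let $\I$ be an interpretation of the variables of $G$, and let $b\in\{0,1\}$. Call $(\I,b)$ \emph{admissible} if $d=\dg(\I,G)$ is finite and
\[
2\sigma_n(d)+i(x)\ge2R+b.
\]
This condition is monotone in $\sigma_n(d)$ and $i(x)$, so it is an $\NP/\poly$ predicate. The Cook--Levin construction gives a classical formula $\varphi_x$ over the variables of $G$, a fresh variable $a$ representing $b$, and auxiliary variables, whose models project exactly onto the admissible pairs. We map $x$ to $(G\land\varphi_x,a)$. Under a model of $\varphi_x$, the formula $G\land\varphi_x$ has the same degree as $G$.

Let $j=R-\lfloor i(x)/2\rfloor$. As $i(x)\le2R-1$, we have $j\in[R]$. Every admissible pair satisfies $\sigma_n(d)\ge j$. Let $d^*$ be the least element of $D(G)$ with $\sigma_n(d^*)\ge j$. Since $\sigma_n$ is nondecreasing and attains $j$, we have $\sigma_n(d^*)=j$. Thus, if $\I$ gives $G$ the degree $d^*$, then $(\I,b)$ is admissible iff $b\le i(x)-2\lfloor i(x)/2\rfloor$. This always holds for $b=0$, so $d^*$ is the least degree of $G\land\varphi_x$. It holds for $b=1$ iff $i(x)$ is odd. So some preferred model contains $a$ iff $x\in X$.

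Under the additional hypotheses, admissibility is an $\NP$ predicate and no advice is used.
\end{proof}

\begin{definition}
A nondecreasing function $w$ is \emph{steady} if there is a polynomial $q$ with $\lfloor(1+1/q(n))\,w(n)\rfloor\le w(q(n))$ for all $n$.
\end{definition}

Every polynomially bounded $w$ is steady: choose $q(n)>\max(n,w(n))$. So is every $w$ with $w(n^c)\ge2w(n)$ for some constant $c$ and all large $n$. We can now prove the classification.

\begin{theorem}\label{thm:main}
Let $\cl$ be a tractable choice logic of width $w$, and let $p,q$ be polynomials.
\begin{enumerate}
\item \PMS{\cl} is in $\BH\bigl[2\lfloor(1+1/p(n))\,w(n)\rfloor-1\bigr]/\poly$.
\item It is hard for $\BH\bigl[2\lceil w(q(n))/(1+1/p(n))\rceil-1\bigr]/\poly$ under non-uniform reductions.
\item If $w$ is steady, it is complete for $\K(w)/\poly$ under non-uniform reductions.
\end{enumerate}
\end{theorem}
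\begin{proof}
(1) For an instance $(F,a)$ of length $n$, apply Lemma~\ref{lem:member} to the function $\rho$ of Lemma~\ref{lem:rank} with $P=p(n)$, and use $w(F)\le w(n)$.

(2) Let $G_n$ be a formula of size at most $q(n)$ and width $w(q(n))$. Apply Lemma~\ref{lem:hard} with $\sigma_n(d)=\sigma(G_n,1^{p(n)},d)$ from Lemma~\ref{lem:rank}. The formula $G_n$ and the number $R_n$ are part of the advice.

(3) Let $q_0$ witness that $w$ is steady. Membership is (1) with $p=q_0$. For hardness, let $p_0$ be any polynomial, and put $r=w(p_0(n))$ and $P=q_0(p_0(n))$. Then
\[
w(P)\ge\lfloor(1+1/P)r\rfloor>(1+1/P)(r-1),
\]
so $\lceil w(P)/(1+1/P)\rceil\ge r$. Thus (2) with $p=q=q_0\circ p_0$ gives hardness for $\BH[2w(p_0(n))-1]/\poly$.
\end{proof}

By \eqref{eq:queries}, parts (1) and (2) determine the number of adaptive queries up to an additive constant, for every tractable logic. Given advice, $\log_2w(n)+O(1)$ queries solve the problem, and it is hard for computations with $\log_2w(n)-O(1)$ queries.

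In important cases no advice is needed.

\begin{theorem}\label{thm:uniform}
Let $\cl$ be a tractable choice logic.
\begin{enumerate}
\item If $w_\cl$ is polynomially bounded, then \PMS{\cl} is in $\BH[2w_\cl-1]$, and hence in $\ThetaP$.
\item If $\opt(F)$ is bounded by a polynomial in $|F|$, or if only finitely many degrees are obtainable, then \PMS{\cl} is $\K(w_\cl)$-complete under uniform reductions.
\item For every $g$ as in Definition~\ref{def:Lg}, \PMS{\cl_g} is $\K(g)$-complete under uniform reductions.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply Lemma~\ref{lem:member} to the exact rank
\[
\rho^0(F,d)=|\{d'\in D(F):d'\ge d\}|.
\]
The inequality $\rho^0(F,d)\ge j$ is certified by $j$ interpretations with distinct finite degrees that are at least $d$. Only polynomially bounded $j$ can occur.

(2) In both cases $w_\cl$ is polynomially bounded, so (1) gives membership. Fix a polynomial $p$. We compute a list $d_1<\dots<d_{R_n}$ that contains every finite degree of every formula of size at most $p(n)$, together with a formula of polynomial size taking each $d_j$.

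If only finitely many degrees are obtainable, a fixed list will do. Otherwise, let $T_s$ be the set of all pairs $(\opt(F),\dg(\I,F))$ with $|F|=s$. It has polynomially many elements. The operands of a binary connective can be renamed to have disjoint variables. Hence $T_s$ is obtained by applying $\neg$ to the pairs in $T_{s-1}$, and the binary connectives to the pairs in $T_{s_1}$ and $T_{s_2}$ with $s_1+s_2=s-1$. Starting from $T_1=\{(1,1),(1,\infty)\}$, we compute $T_1,\dots,T_{p(n)}$ in polynomial time and keep one witnessing formula for each pair.

Now $R_n\ge w_\cl(p(n))$, and Lemma~\ref{lem:merge} gives a formula $G_n$ of polynomial size that takes all listed degrees. Apply Lemma~\ref{lem:hard} with $\sigma_n(d)=|\{j:d_j\le d\}|$.

(3) We use Lemma~\ref{lem:Lg}. For membership, take $\rho_z(d)=g(|F|)+1-d$ in Lemma~\ref{lem:member}. For hardness, take $G_n=H_{p(n)}$, $R_n=g(p(n))$, and $\sigma_n(d)=\min(d,R_n)$ in Lemma~\ref{lem:hard}.
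\end{proof}

Part (2) contains the known $\ThetaP$-completeness of QCL, CCL, and SCCL, since $\K(w)=\ThetaP$ for linear $w$. It also settles all logics with finitely many degrees.

\begin{corollary}\label{cor:finite}
If exactly $r$ finite degrees are obtainable in $\cl$, then \PMS{\cl} is $\BH_{2r-1}$-complete. If infinitely many are obtainable, it is hard for every $\BH_k$. Both statements hold under uniform reductions. So, unless the polynomial hierarchy collapses, the problem is never complete for an even level such as $\mathsf{DP}$.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{thm:uniform}(2). For the second, repeat its hardness proof with a fixed list of $k$ degrees. The last claim follows because a collapse of the Boolean hierarchy implies a collapse of the polynomial hierarchy \citep{kadin}.
\end{proof}

\subsection{Tightness}\label{sec:tight}

We show that different polynomial widths give different complexities, and that advice is needed in general. Some assumption is necessary for either claim, since both fail if $\PT=\NP$. We use the almost-everywhere form of $\coNP\not\subseteq\NP/\poly$, for an encoding of classical formulas that allows padding:
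\begin{quote}
(H) There is no infinite set of lengths on which \Unsat\ has nondeterministic circuits of polynomial size.
\end{quote}

Let $r$ be nondecreasing and polynomially bounded. An instance of $\Odd_r$ is a tuple $\psi=(\psi_1,\dots,\psi_{2r(n)-1})$ of classical formulas of a common length $n$. Let $M(\psi)$ be the largest index of a satisfiable component, or $0$ if there is none. The question is whether $M(\psi)$ is odd. Clearly $\Odd_r\in\BH[2r-1]/\poly$. The next proof adapts the hard/easy argument of \citet{kadin}.

\begin{lemma}\label{lem:kadin}
Assume (H), and let $\tau$ be a non-uniform reduction from $\Odd_r$ to \PMS{\cl}. For all large $n$, some tuple of formulas of length $n$ is mapped by $\tau$ to an instance whose formula has width at least $r(n)$.
\end{lemma}
\begin{proof}
Consider a large $n$ for which this fails, and let $k=2r(n)-1$. Put $f(\psi)=\idx_{\rho^0}(\tau(\psi))$, where $\rho^0$ is the exact rank. By Lemma~\ref{lem:member}, $f(\psi)\equiv M(\psi)\pmod2$, and $0\le f(\psi)\le k-1$. All ranks involved are below $r(n)$. So, as in Theorem~\ref{thm:uniform}(1), the predicate $f(\psi)\ge t$ has nondeterministic circuits of size polynomial in $n$.

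Let $i\in[k]$ be least such that there are unsatisfiable $\psi_{i+1},\dots,\psi_k$ with $f(\psi)\le i-1$ for all choices of $\psi_1,\dots,\psi_i$. Such an $i$ exists because $i=k$ qualifies. Fix these formulas. We claim that
\[
\psi_i\text{ is unsatisfiable}\iff f(\psi)\ge i-1\text{ for some }\psi_1,\dots,\psi_{i-1}.
\]
If $\psi_i$ is satisfiable, then $M(\psi)=i$, and parity forces $f(\psi)\le i-2$. In particular $i\ge2$. If $\psi_i$ is unsatisfiable and the right-hand side fails, then $i-1$ qualifies, contradicting minimality.

The claim gives a nondeterministic circuit for \Unsat\ at length $n$, with size bounded by a fixed polynomial. By (H), this happens for only finitely many $n$.
\end{proof}

\begin{theorem}\label{thm:compare}
Assume (H). Let $\cl$ and $\cl'$ be tractable choice logics with $w_\cl$ polynomially bounded. Then \PMS{\cl} reduces non-uniformly to \PMS{\cl'} iff there is a polynomial $q$ with $w_\cl(n)\le w_{\cl'}(q(n))$ for all $n$.

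In particular, \PMS{\cl'} is $\ThetaP$-hard under non-uniform reductions iff $w_{\cl'}(n)\ge n^\epsilon$ for some $\epsilon>0$ and all large $n$.
\end{theorem}
\begin{proof}
Suppose $q$ exists, and choose a polynomial $p\ge w_\cl$. For $r=w_\cl(n)$ we have
\[
w_{\cl'}(q(n))/(1+1/p(n))\ge r/(1+1/r)>r-1.
\]
So Theorem~\ref{thm:uniform}(1) for $\cl$ and Theorem~\ref{thm:main}(2) for $\cl'$ give the reduction.

Conversely, suppose the reduction exists. By Theorem~\ref{thm:main}(3), $\Odd_{w_\cl}$ reduces non-uniformly to \PMS{\cl}, and hence to \PMS{\cl'}. Lemma~\ref{lem:kadin} gives a polynomial $q$ with $w_\cl(n)\le w_{\cl'}(q(n))$ for all $n\ge n_0$. By monotonicity, $q(n+n_0)$ works for all $n$.

For the last statement, let $\cl$ be QCL.
\end{proof}

It is natural to ask whether polynomial optionality can be weakened to polynomial width in Theorem~\ref{thm:uniform}(2). The obstacle is that wide formulas may be hard to find. To make this precise, we use a second assumption.
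\begin{quote}
(S) There are a polynomial-time relation $W(1^N,y)$ and an $\epsilon>0$ with the following properties. Every $N$ has a solution $y$ of length polynomial in $N$, but no deterministic algorithm finds a solution for every $N$ in time $O(2^{N^\epsilon})$.
\end{quote}
A candidate for such a search problem is to factor $2^N-1$ into primes.

\begin{proposition}\label{prop:advice}
Assume (H) and (S). There is a tractable choice logic $\cl$ with $\K(w_\cl)=\ThetaP$ for which \PMS{\cl} is $\ThetaP$-complete under non-uniform reductions, but not under uniform ones.
\end{proposition}
\begin{proof}
Fix an integer $c>2/\epsilon$. Let $\kappa(k)=t$ if the binary expansion of $k$ encodes a list of $W$-solutions for $N=1,\dots,t^c$, where $t\ge1$. Let $\kappa(k)=1$ otherwise. Then $\kappa$ is computable in polynomial time, and $\kappa(k)$ is at most the bit length of $k$.

The logic has two choice connectives. The first has optionality $\beta$ and constant degree $\infty$. The second is given by $\opt^\bullet(k,\ell)=k$ and
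\[
\dg^\bullet(k,\ell,d,e)=
\begin{cases}
\min(d,\kappa(k)) & \text{if } d<\infty,\ e<\infty,\\
\min(d+1,\kappa(k)) & \text{if } d<\infty,\ e=\infty,\\
\infty & \text{otherwise.}
\end{cases}
\]
By induction, each finite degree of $F$ is at most $\kappa(\opt(G))$ for some subformula $G$ of $F$. Hence $w_\cl(n)\le n^2$. On the other hand, every $t$ equals $\kappa(k)$ for some $k$ whose bit length is polynomial in $t$. With $\top_k$ from Lemma~\ref{lem:build}, the formula $(\cdots(\top_k\bullet x_1)\cdots)\bullet x_{t-1}$ has width $t$ and size polynomial in $t$. Thus $\K(w_\cl)=\ThetaP$, and Theorems~\ref{thm:main} and~\ref{thm:uniform}(1) give completeness under non-uniform reductions.

For $r(n)=n$ we have $\Odd_r\in\ThetaP$. Suppose $\tau$ is a uniform reduction from this problem to \PMS{\cl}. Given a large $N$, put $n=\lceil N^{1/c}\rceil$ and run $\tau$ on all $2^{O(n^2)}$ tuples of formulas of length $n$. By Lemma~\ref{lem:kadin}, one output has width at least $n$. It therefore has a subformula $G$ with $\kappa(\opt(G))\ge n$, and $\opt(G)$ contains a solution for $N$. Inspecting all subformulas of all outputs finds such a solution in time $2^{O(N^{2/c})}$. This contradicts (S).
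\end{proof}

\subsection{Deciding Strong Equivalence}

Strong equivalence is $\coNP$-complete for tractable logics that are optionality-ignoring or optionality-differentiating \citep[Proposition~21]{bmw21}. We now settle the general case. We identify strings with positive integers, and write $X\times\Unsat$ for the set of pairs $(x,\varphi)$ with $x\in X$ and $\varphi$ an unsatisfiable classical formula.

\begin{theorem}\label{thm:se}
Up to equivalence under uniform reductions, the problems \SE{\cl} for tractable $\cl$ are exactly the problems $X\times\Unsat$ with $X$ non-empty and co-recursively enumerable. Each of them is realized by a logic with one choice connective in which only the degrees $1$ and $\infty$ are obtainable. In particular, \SE{\cl} is always in $\Pi^0_1$, and it is $\Pi^0_1$-complete for some tractable $\cl$.
\end{theorem}
\begin{proof}
Let $\cl$ be tractable and put $X=\{(A,B):\opt(A)\sim\opt(B)\}$. This set is non-empty. By \eqref{eq:context}, non-membership is witnessed by a context and an interpretation, so $X$ is co-recursively enumerable. Degree-equivalence is in $\coNP$, so we can compute a classical formula $\varphi_{A,B}$ that is unsatisfiable iff $A\equiv_dB$. By Proposition~\ref{prop:char}, the maps
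\[
(A,B)\mapsto((A,B),\varphi_{A,B})\quad\text{and}\quad((A,B),\varphi)\mapsto\bigl(A\land\bot,\ (B\land\bot)\lor\varphi\bigr)
\]
are reductions in the two directions.

Conversely, let $X\subseteq\N$ be non-empty and co-recursively enumerable. Choose a polynomial-time predicate $T$ such that $x\notin X$ iff $T(x,t)$ holds for some $t\in\N$. Let $\cl$ have one choice connective, with $\opt^\circ=\beta$ and
\[
\dg^\circ(k,\ell,d,e)=
\begin{cases}
1 & \text{if } e=\infty \text{ and } h(k)=h(\ell),\\
1 & \text{if } e<\infty,\ k \text{ is even, and } T(h(k),h(\ell)),\\
\infty & \text{otherwise.}
\end{cases}
\]
This logic is tractable, and by Lemma~\ref{lem:build} all optionalities occur in it. Write $k\approx k'$ if $k=k'$ or $h(k)=h(k')\in X$. We show that $\approx$ coincides with $\sim$.

Call two formulas \emph{close} if they are degree-equivalent and their optionalities $k,k'$ satisfy $k\approx k'$. Replacing an operand of a connective by a close formula gives a close formula. This is immediate if $k=k'$, so let $\{k,k'\}=\{2x-1,2x\}$ with $x\in X$.
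\begin{itemize}
\item For $\neg$, the results are fully equivalent.
\item For $\land$ and $\lor$, let $j$ be the optionality of the other operand. Then $\max(k,j)$ and $\max(k',j)$ are either $k$ and $k'$, or both equal to $j$.
\item For $\circ$, the optionalities of the operands enter only through $h$, apart from the parity test on the left operand. That test is irrelevant here, since $T(x,t)$ never holds.
\end{itemize}
By induction on contexts and \eqref{eq:context}, $k\approx k'$ implies $k\sim k'$.

Now let $k\not\approx k'$. If $h(k)\ne h(k')$, then $\bot_k\circ\bot_k$ has degree $1$ and $\bot_{k'}\circ\bot_k$ has degree $\infty$. Otherwise, by symmetry, $k=2x$ and $k'=2x-1$ with $T(x,t)$ for some $t$. Then $\bot_k\circ\top_{2t}$ has degree $1$ and $\bot_{k'}\circ\top_{2t}$ has degree $\infty$. In both cases $k\not\sim k'$.

By Proposition~\ref{prop:char}, the map $(x,\varphi)\mapsto(\bot_{2x-1},\ \bot_{2x}\lor\varphi)$ therefore reduces $X\times\Unsat$ to \SE{\cl}. For the other direction, fix $x_0\in X$, and let $A,B$ have optionalities $k,k'$. Output $(x_0,\varphi_{A,B})$ if $k=k'$. Output $(h(k),\varphi_{A,B})$ if $k\ne k'$ and $h(k)=h(k')$. Otherwise, output the no-instance $(x_0,\top)$.

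The last claim follows by taking for $X$ the complement of the halting problem.
\end{proof}

Table~\ref{tab:summary} lists some instances of the classification of \textsc{PrefModelSat}. The widths in the table are all steady, so the entries follow from Theorems~\ref{thm:main} and~\ref{thm:uniform}, the inclusions \eqref{eq:queries}, and the general $\DeltaP$ upper bound of \citet[Proposition~16]{bmw21}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Width of $\cl$ & Complete for & Reductions\\
\midrule
eventually equal to $r$ & $\BH_{2r-1}$ & uniform\\
any $w$, with polynomial optionality & $\K(w)$ & uniform\\
$n^{\Theta(1)}$, with polynomial optionality & $\ThetaP$ & uniform\\
$n^{\Theta(1)}$ & $\ThetaP$ & non-uniform\\
$2^{\Theta(\log^kn)}$, $k\ge1$ & $\PT^{\NP[O(\log^kn)]}/\poly$ & non-uniform\\
$2^{n^{\Omega(1)}}$ & $\DeltaP$ & non-uniform\\
any steady $w$ & $\K(w)/\poly$ & non-uniform\\
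\bottomrule
\end{tabular}
\caption{Complexity of \PMS{\cl} for tractable $\cl$.}
\label{tab:summary}
\end{table}

\section{Conclusion}\label{sec:conclusion}

The complexity of reasoning about preferred models in a tractable choice logic is governed by the number of degrees that its formulas can take. The previously known cases are those of width $1$, linear width, and exponential width, and there is a whole spectrum between them. Strong equivalence behaves differently: it can be undecidable even in a logic of width $1$.

Two points remain open. First, if the width is not steady, the bounds of Theorem~\ref{thm:main} differ by a factor $1+1/\poly$ in the level. This can happen only for superpolynomial widths that stay nearly constant over long ranges, and we do not know whether the gap is real. Second, the converse in Theorem~\ref{thm:compare} is proved only when $w_\cl$ is polynomially bounded. Extending it to all widths would in particular separate $\ThetaP$ from $\DeltaP$ under the same assumption.

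\end{document}
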